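# The high-SNR capacity of direct detection: the loss is strictly between zero and one bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mecozzi and Shtaif proved that direct detection of a band-limited field loses between 0 and 1 bit per degree of freedom relative to coherent detection. We characterize the high-SNR loss exactly. It is the conditional min-entropy rate of an Ising model on the zeros of a Gaussian polynomial, and it is the same for every finite-power additive noise with a white Gaussian component. The loss is strictly positive and less than 0.98 bit. For white Gaussian noise the bound of 0.98 bit holds at every SNR, and Gaussian inputs are strictly suboptimal at high SNR.

## 1. Introduction

### Model

We use the periodic model of [1]. Let M be the time–bandwidth product and n = M−1. A field is a polynomial $a(z)=\sum_{k=0}^n a_kz^k$ on the unit circle, identified with its coefficient vector in $\mathbb C^M$. Its intensity is the function $|a|^2$ on the circle. Throughout, $G\sim\mathcal{CN}(0,I_M)$. The channel is
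$$Y=X+N,\qquad N=W+N',\qquad \mathbb E\|X\|^2\le PM .$$
Here $X,W,N'$ are independent and $W$ has the law of $G$. The noise $N'$ has arbitrary spectrum and statistics, subject to $\mathbb E\|N'\|^2\le QM$ for a fixed $Q$. The coherent and direct-detection capacities are
$$C_c=\tfrac1M\sup I(X;Y),\qquad C_d=\tfrac1M\sup I(X;|Y|^2).$$
The coherent receiver of [1] ignores a constant phase. By the proof of Lemma 1, this changes $C_c$ only by $O(M^{-1}\log M)$. Logarithms are natural, and "bit" means $\log 2$.

### Previous results

Mecozzi and Shtaif [1] proved $0\le C_c-C_d\le1$ bit by counting the fields with a given intensity. That count goes back to Walther [4]. Tasbihi and Kschischang [2] proved the same bounds for time-limited signals.

Plabst et al. [3] describe one bit as the best known theoretical gap. Their simulations come closer to the *real-alphabet* coherent capacity, which has half the pre-log of $C_c$. I know of no earlier improvement of either side of the inequality of [1] at high SNR, even for white Gaussian noise.

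Any improvement needs an assumption on the channel. If the input noiselessly selects one of $2^n$ fields of equal intensity, then $C_d=0$ and $C_c=n/M$ bits.

### New results

Give a zero $z_i$ the *sign* $\sigma_i=+1$ if $|z_i|<1$, and $\sigma_i=-1$ otherwise. Its *folded position* $w_i$ is $z_i$ or $1/\bar z_i$, respectively. Put
$$\rho_{ij}=\Big|\frac{w_i-w_j}{1-w_i\bar w_j}\Big|,\qquad K_{ij}=-\log\rho_{ij},\qquad \mathcal E(w,\sigma)=-\sum_{i<j}K_{ij}\sigma_i\sigma_j .$$
Let $\pi_w(\sigma)\propto e^{\mathcal E(w,\sigma)}$ be the corresponding law on $\{\pm1\}^n$, and let $\pi^*_w=\max_\sigma\pi_w(\sigma)$. Define
$$\kappa_M=-\frac1M\log\mathbb E\,\pi^*_{w(G)} .$$

**Theorem 1.** For every $Q$ and every choice of the noises $N'$,
$$\lim_{P\to\infty}\ \limsup_{M\to\infty}\ |C_c-C_d-\kappa_M|=0 .$$
Moreover, $0<\liminf\kappa_M\le\limsup\kappa_M<0.98$ bit.

**Theorem 2.** Let $N'=0$, so that $C_c=\log(1+P)$. Let $R_G=\frac1M I(X;|Y|^2)$ for the input $X\sim\mathcal{CN}(0,PI_M)$.

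(a) For every $P$, $\limsup_M(C_c-R_G)<0.98$ bit.

(b) There is an absolute constant $c_0>0$ such that, for all large $P$,
$$\liminf_M(C_c-R_G)>0.83\text{ bit}\qquad\text{and}\qquad\liminf_M(C_d-R_G)\ge c_0 .$$

Thus for white noise the spectral efficiency $C_d(P)=\limsup_M C_d$ satisfies
$$C_d(P)>\log(1+P)-0.98\text{ bit}\ \text{ for all }P,\qquad C_d(P)=\log P-\kappa+o(1)\ \text{ as }P\to\infty,$$
where $\kappa=\liminf\kappa_M>0$.

I do not evaluate $\kappa$ in closed form or prove that $\kappa_M$ converges. The positive lower bound on $\kappa$ given by the proof is very small.

## 2. The law of the signs

Let $A\in\mathbb C^M$ have a density. Almost surely it has $n$ nonzero zeros, none on the circle, with distinct folded positions. As in [1,4], knowing $|A|^2$ is equivalent to knowing $\|A\|$ and the set of folded zeros. The signs then determine $A$ up to a constant phase. Write
$$\mathsf D(A)=D(A\|G),\qquad \mathsf H(A)=H\big(\sigma(A)\,\big|\,|A|^2\big),\qquad \mathsf H(A|B)=H\big(\sigma(A)\,\big|\,|A|^2,B\big).$$
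We use the standard relations
$$h(A)=M\log\pi+\mathbb E\|A\|^2-\mathsf D(A),\qquad \mathbb Ef(A)\le\mathsf D(A)+\log\mathbb Ee^{f(G)}.\tag{1}$$
We also use the following bound, in which $h_2$ is the binary entropy. A random subset of a set of at most $m$ elements, with mean size at most $\varepsilon m\le m/2$, has entropy at most $m\,h_2(\varepsilon)$.

**Lemma 1.** For fixed $P$ and $Q$, uniformly over inputs,
$$I(X;Y)-I(X;|Y|^2)=\mathsf H(Y)-\mathsf H(Y|X)+O(\log M).$$

*Proof.* Let $[Y]$ denote $Y$ modulo constant phase. By the chain rule, the left side equals $\mathsf H(Y)-\mathsf H(Y|X)+I(X;Y\mid[Y])$. With $Z=X+N'$, the last term is at most $I(Z;Y\mid[Y])$.

Given $Z$ and $[Y]$, the phase of $Y$ has density proportional to $e^{b\cos(\theta-\theta_0)}$, where $b=2|\langle Z,Y\rangle|$. This density is $O(\sqrt{1+b})$. Comparison with the uniform phase gives $I(Z;Y\mid[Y])\le\frac12\mathbb E\log(1+b)+O(1)=O(\log M)$. ∎

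**Lemma 2.** With uniformly random labels, the folded zeros and signs of $G$ have density
$$p(w,\sigma)=\pi^{-n}\Big\|\prod_i(z-w_i)\Big\|^{-2M}\prod_{i<j}|1-w_i\bar w_j|^2\prod_{i<j,\ \sigma_i=\sigma_j}\rho_{ij}^2.\tag{2}$$
In particular, given $|G|^2$, the signs have law $\pi_w$.

*Proof.* Write $G=g\prod(z-z_i)$. The Jacobian is $|g|^{2n}\prod_{i<j}|z_i-z_j|^2$. Integrating out $g$ gives the classical density (see [5])
$$\pi^{-n}\prod_{i<j}|z_i-z_j|^2\,\Big\|\prod_i(z-z_i)\Big\|^{-2M}.\tag{3}$$
Substitute $z_i=1/\bar w_i$ when $\sigma_i=-1$. The norm, the area element and the Vandermonde factor contribute $|w_i|$ to the total power $2M-4-2(n-1)=0$. This gives (2). The last product in (2) equals $\prod_{i<j}\rho_{ij}^{1+\sigma_i\sigma_j}$, and $\|G\|$ is independent of the zeros. ∎

Data processing, the chain rule, and the inequality in (1) applied to intensities now give
$$\mathsf D(A)+\mathsf H(A)\ \ge\ D\big(|A|^2\,\big\|\,|G|^2\big)-\mathbb E\log\pi_{w(A)}(\sigma(A))\ \ge\ M\kappa_M.\tag{4}$$

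A *selection rule* $S$ measurably assigns signs to each set of folded zeros. Let $A_S$ have density
$$e^{M\kappa_M}\,\frac{\pi_w^*}{\pi_w(S(w))}\,\mathbf 1\{\sigma=S(w)\}$$
relative to $G$. Its intensity has density $e^{M\kappa_M}\pi^*_w$ relative to $|G|^2$, whatever $S$ is. With $\mathcal E^*(w)=\max_\sigma\mathcal E(w,\sigma)$, we have
$$\mathbb E\|A_S\|^2=M,\qquad \mathsf D(A_S)=M\kappa_M+\mathbb E\big[\mathcal E^*(w)-\mathcal E(w,S(w))\big].\tag{5}$$
Write $A_*$ for $A_S$ when $S$ maximizes $\mathcal E$. Then $\mathsf D(A_*)=M\kappa_M\le M\log2$.

So $\kappa_M$ is the optimal cost of shaping plus ambiguity in the absence of noise. The main task is to show that this survives noise uniformly in $M$.

## 3. Regularity of the zeros

Put $t_i=M(1-|w_i|^2)$ and $\mathcal K=\sum_{i<j}K_{ij}$. Define the *level* of a zero by
$$\lambda_i=|\log t_i|+\sum_{j\ne i}K_{ij}.$$
Levels depend only on the intensity.

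**Lemma 3.** There is an absolute constant $C_0\ge1$ such that $\mathsf D(A)\le M$ implies $\mathbb E\sum_i\lambda_i\le C_0M$.

*Proof.* We bound the density (2) in two ways.

*First bound.* We compare with the Mahler-measure ensemble of Chern and Vaaler [6]. Since $\|\prod(z-z_i)\|\ge\prod\max(1,|z_i|)$, the density (3) is at most $\pi^{-n}|\det\phi_k(z_i)|^2$, where
$$\phi_k(z)=z^k\max(1,|z|)^{-M},\qquad \int_{\mathbb C}|\phi_k|^2=\frac{\pi M}{(k+1)(n-k)},\qquad 0\le k<n .$$
Normalize the $\phi_k$, apply Hadamard's inequality, and fold. Since $M^nn^n/n!^2\le e^{2M}$, we get
$$p(w,\sigma)\le e^{2M}\prod_i\nu(w_i),\qquad \nu(w)=\sum_{k<n}\frac{(k+1)(n-k)}{\pi nM}|w|^{2k}\le\frac M\pi\min(1,t^{-2}).\tag{6}$$
Here $\nu$ is a probability density on (disk)×{±1}, and $\frac M\pi d^2w=dt\,\frac{d\theta}{2\pi}$.

*Second bound.* A monic polynomial has norm at least 1. Also
$$\prod_{i,j}(1-w_i\bar w_j)=\exp\Big(-\sum_{k\ge1}\tfrac1k\big|\textstyle\sum_iw_i^k\big|^2\Big)\le1 .$$
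Let $\mathcal K_=$ be the part of $\mathcal K$ coming from pairs of equal sign. Then (2) gives
$$p(w,\sigma)\le e^{-2\mathcal K_=}\prod_i\frac{M}{\pi t_i}.\tag{7}$$

*Exponential moments for $G$.* Integrating (6), and then the geometric mean of (6) and (7), gives
$$\mathbb E\,e^{\frac12\sum|\log t_i|}\le e^{2M}8^n,\qquad \mathbb E\,e^{\mathcal K_=}\le e^M8^n .$$
Let $r_i=\min_{j\ne i}\rho_{ij}$ and $r_i'=\min_{j<i}\rho_{ij}$, with empty minima equal to 1. We have $\nu\le(\pi M)^{-1}(1-|w|^2)^{-2}$, and the measure on the right is Möbius invariant. So under $\nu^{\otimes n}$, conditionally on the earlier points,
$$\Pr(r_i'<y)\le\min\Big(1,\frac{2y^2}{1-y^2}\Big)\le3y^2 .$$
The conditional mean of $1/r_i'$ is therefore at most 4. By (6), $\mathbb E\prod_i(1/r_i')\le e^{2M}4^n$ for $G$.

*Transfer to $A$.* By (1), the three quantities $\sum|\log t_i|$, $\mathcal K_=$ and $\sum\log(1/r_i')$ have mean $O(M)$ for $A$. The same holds for $\sum\log(1/r_i)$, because the nearest neighbour of a zero has the smaller label with probability 1/2.

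It remains to bound $\mathcal K$. Consider the matrix
$$\Xi_{ij}=\frac{\big|1-|z_i|^2\big|^{1/2}\,\big|1-|z_j|^2\big|^{1/2}}{1-z_i\bar z_j}.$$
Cauchy's determinant formula gives $|\det\Xi|=e^{2\mathcal E}$. Also $|\Xi_{ii}|=1$, and $|\Xi_{ij}|^2=|1-\rho_{ij}^{2\sigma_i\sigma_j}|\le2K_{ij}/r_i^2$ for $j\ne i$. Hadamard's inequality and $1+2y\le e^{1+y}$ yield
$$4\mathcal E\le2\sum_i\log(1/r_i)+n+2\mathcal K .$$
Since $\mathcal E=\mathcal K-2\mathcal K_=$, it follows that $\mathcal K\le4\mathcal K_=+\sum\log(1/r_i)+n/2$. ∎

For $L\ge1$, call a zero *$L$-good* if $\lambda_i\le L$, and put $\delta=e^{-2L}/4$. A good zero has $e^{-L}\le t_i\le e^L$ and $\rho_{ij}\ge e^{-L}$ for all $j\neq i$. Hence
$$|w_i-w_j|\ge e^{-L}(1-|w_i|)\ge2\delta/M .$$
So the open disks $\Delta_i$ of radius $\delta/M$ about the good folded zeros are disjoint. They lie in the annulus $1-2e^L/M<|z|<1$.

**Lemma 4.** For every $j$, the sum of $K_{ij}$ over the $L$-good $i\ne j$ is at most $b_L:=64e^{7L}$.

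*Proof.* For good $i$,
$$K_{ij}\le e^L(1-\rho_{ij}^2)\le \frac{e^{2L}}M\,u(w_i),\qquad u(z)=\frac{1-|w_j|^2}{|1-\bar w_jz|^2}.$$
The function $u$ is subharmonic, and its mean on each circle $|z|=r\le1$ is at most 1. Bound $u(w_i)$ by the mean of $u$ over $\Delta_i$, and then integrate over the annulus. This gives $\sum_iu(w_i)\le4e^LM/\delta^2$. ∎

Say that a polynomial $B$ *$\eta$-tracks* a zero of $A$ if $B\not\equiv0$ and $B$ has a zero of the same sign whose folded position is at distance less than $\eta/M$.

**Lemma 5.** Given $L\geq 1$, $0<\eta\le\delta$ and $\varepsilon>0$, there is $s>0$ with the following property. Suppose $M\ge2e^L$, and the jointly distributed $A,B\in\mathbb C^M$ satisfy
$$\mathsf D(A)\le M,\qquad\mathbb E\|A\|^2\le M,\qquad\mathbb E\|A-B\|^2\le sM.\tag{8}$$
Then the expected number of $L$-good zeros of $A$ not $\eta$-tracked by $B$ is at most $\varepsilon M$.

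*Proof.* The map $a\mapsto z^n\overline{a(1/\bar z)}$ preserves (8) and reverses all signs. So it suffices to treat zeros inside the disk. For $0\le k<M$ put
$$f_k(\zeta)=M^{-1/2}A\big(e^{(2\pi ik+\zeta)/M}\big),$$
and define $g_k$ likewise from $B$. Each good zero inside the disk corresponds to a zero of some $f_k$ in $|\zeta|\le R:=\pi+e^L$. By separation, each $k$ accounts for at most $(1+R/\delta)^2$ of them.

Parseval's identity gives $\sum_k|f_k(\zeta)|^2\le e^{2|\zeta|}\|A\|^2$. Take suprema over $|\zeta|\le R+1$. By the sub-mean inequality, for a constant $C_R$,
$$\sum_k\sup|f_k|^2\le C_R\|A\|^2,\qquad \sum_k\sup|f_k-g_k|^2\le C_R\|A-B\|^2 .$$
For $A=G$, the values $f_k(0)$ are independent $\mathcal{CN}(0,1)$ variables. So in general (1) gives
$$\mathbb E\sum_k\log^+\frac1{|f_k(0)|}\le M+M\log(1+\sqrt\pi)\le3M .$$
By Markov's inequality, for $T>1$ the conditions
$$\sup|f_k|\le T,\qquad|f_k(0)|\ge1/T,\qquad\sup|f_k-g_k|\le s^{1/4}\tag{9}$$
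fail for at most $M(C_RT^{-2}+3/\log T+C_R\sqrt s)$ indices on average. This is an arbitrarily small fraction of $M$ if $T$ is large and then $s$ is small.

For $s$ small in terms of $R,T,\eta$, the conditions (9) force every zero of $f_k$ in $|\zeta|\le R$ to lie within $\eta/2$ of a zero of $g_k$. Otherwise, take counterexamples with $s\to0$. By Montel's theorem, along a subsequence both functions converge to the same limit $f\not\equiv0$, and the offending zeros converge to a zero of $f$. This contradicts Hurwitz's theorem.

Finally, a displacement of at most $\eta/2$ in $\zeta$ moves $z$ by less than $\eta/M$. The new zero is in $\Delta_i$, so it is inside the unit disk. ∎

**Lemma 6.** For every $\varepsilon>0$ there is $s>0$ such that (8) implies $\mathsf H(A|B)\le\varepsilon M$ for all large $M$.

*Proof.* For small $\varepsilon_1$, apply Lemma 5 with $L=C_0/\varepsilon_1$, $\eta=\delta$ and tolerance $\varepsilon_1$. Let $U$ be the number of zeros of $A$ that are not good or not tracked. By Lemma 3, $\mathbb EU\le2\varepsilon_1M$.

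Guess $\sigma_i$ to be the sign of the zero of $B$ whose folded position is nearest to $w_i$. For a tracked good zero, the guess can be wrong only if $\Delta_i$ contains two folded zeros of $B$. There are $n-U$ such disks, each occupied, and $B$ has at most $n$ zeros. So at most $U$ of the disks contain two.

The set of wrong guesses therefore has mean size at most $4\varepsilon_1M$, and $\mathsf H(A|B)\le Mh_2(4\varepsilon_1)$. ∎

## 4. Proof of Theorem 1

Let $P'=(\sqrt P+\sqrt Q)^2+1$ and $I_0=M\log(\pi eP')-h(N)$. Then $\mathbb E\|Y\|^2\le P'M$. Since $I(X;Y)=h(Y)-h(N)$ and $h(Y)\ge h(X)$,
$$I_0-M\log(P'/P)\le MC_c\le I_0.\tag{10}$$
Note that $P'/P\to1$ as $P\to\infty$.

### Converse

Fix $\varepsilon>0$. For any input, put $A=Y/\sqrt{P'}$ and $B=X/\sqrt{P'}$. By (1), $I(X;Y)\le I_0-\mathsf D(A)$.

If $\mathsf D(A)>M$, then already $I(X;|Y|^2)\le I_0-M\kappa_M$. Otherwise (8) holds with $s=(1+Q)/P'$. For large $P$, and then large $M$, Lemmas 1 and 6 and inequality (4) give
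$$I(X;|Y|^2)\le I_0-\mathsf D(A)-\mathsf H(A)+\varepsilon M+O(\log M)\le I_0-M\kappa_M+\varepsilon M+O(\log M).$$
By (10), $C_c-C_d\ge\kappa_M-\varepsilon-\log(P'/P)-o(1)$ as $M\to\infty$.

### Achievability

The exact maximizer of $\mathcal E$ may be sensitive to noise. We build a nearly optimal selection rule that the receiver can reproduce. Fix $0<\varepsilon<1/20$. Every $A_S$ has the intensity law of $A_*$, so Lemma 3 applies to its folded zeros.

**Step 1: decouple the irregular zeros.** Let $L_0=C_0/\varepsilon$ and $L_a=C_0b_{L_{a-1}}/\varepsilon$. By Lemma 3 and the pigeonhole principle, some $1\le a\le\lceil C_0/\varepsilon\rceil$ satisfies
$$\mathbb E\sum_i\lambda_i\mathbf 1\{L_{a-1}<\lambda_i\le L_a\}\le\varepsilon M .$$
Set $L=L_a$. It lies in a finite set depending only on $\varepsilon$, so the constants below can be chosen independently of $M$.

Call a zero *good* if it is $L$-good, and *bad* otherwise. The mean number of bad zeros is at most $C_0M/L\le\varepsilon M$. Split the good zeros at level $L_{a-1}$, and use Lemma 4 for the lower levels. This gives
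$$\mathbb E\sum_{i\text{ good},\,j\text{ bad}}K_{ij}\le b_{L_{a-1}}\frac{C_0M}{L_a}+\varepsilon M=2\varepsilon M.\tag{11}$$

**Step 2: quantize.** Take a square grid of mesh $\alpha/M$ with $\alpha\le\delta$. Distinct good folded zeros lie in distinct cells. Round each to the centre of its cell, which moves it a hyperbolic distance $O_L(\alpha)$.

At hyperbolic distance $y$ we have $K=\log\coth(y/2)$, and $\log K$ is Lipschitz on $y\ge e^{-L}$. Good zeros are at distance at least $2e^{-L}$ from one another. So we can fix $\alpha=\alpha(L,\varepsilon)$ such that rounding changes each good–good $K_{ij}$ by at most $(\varepsilon/C_0)K_{ij}$, for every translate of the grid.

Define $S$ as follows.

- On the good zeros, maximize $\mathcal E$ for the rounded good configuration. Break ties by a fixed rule, so that these signs depend only on the set $\mathcal C$ of cells containing good zeros.
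- On the bad zeros, maximize $\mathcal E$ for the bad configuration alone.

The sum of these two objectives differs from $\mathcal E(w,\sigma)$, uniformly in $\sigma$, by at most the sum in (11) plus $\varepsilon\mathcal K/C_0$. This error has mean at most $3\varepsilon M$. By (5), $A=A_S$ satisfies
$$\mathsf D(A)\le M(\kappa_M+6\varepsilon)\le M.\tag{12}$$

**Step 3: recover the signs.** All cells of $\mathcal C$ belong to a deterministic family of at most $C_1M$ cells, where $C_1=C_1(L,\alpha)\ge1$. Choose $0<\varepsilon'\le\varepsilon$ with $C_1h_2(\varepsilon'/C_1)\le\varepsilon$, and put $\eta=\alpha\varepsilon'/8$.

By averaging over translates, fix the grid so that the mean number of folded zeros within $\eta/M$ of a grid line is at most $4\eta M/\alpha=\varepsilon'M/2$. This choice uses only the intensity law, which does not depend on $S$.

Send $X=\sqrt P A$. Call a good zero *safe* if it is farther than $\eta/M$ from the grid lines and is $\eta$-tracked by $Y$. Apply Lemma 5 with $B=Y/\sqrt P$. For large $P$ and $M$, the mean number of unsafe good zeros is at most $\varepsilon'M$.

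For each safe zero choose a *partner*: a zero of $Y$ with the same sign and the same cell. Partners are distinct. Give the receiver three pieces of side information:

1. the cells of the unsafe good zeros;
2. the subset of folded zeros of $Y$ that are not partners, which has mean size at most $2\varepsilon M$;
3. the signs of that subset.

From items 1 and 2 and $|Y|^2$, the receiver obtains $\mathcal C$, and hence the signs of all partners. Item 3 supplies the remaining signs. Therefore
$$\mathsf H(Y)\le M\big(\varepsilon+h_2(2\varepsilon)+2\varepsilon\big).$$

By (1), (5) and (12),
$$I(X;Y)\ge h(X)-h(N)\ge I_0-M\log(P'/P)-M(\kappa_M+6\varepsilon).$$
Lemma 1 and (10) now give
$$C_c-C_d\le\kappa_M+9\varepsilon+h_2(2\varepsilon)+\log(P'/P)+o(1).$$
Together with the converse, this proves the limit in Theorem 1.

### Positivity

Start from a maximizer of $\mathcal E(w,\cdot)$ and flip each sign independently with probability $q$. The Gibbs variational inequality gives
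$$\log\sum_\sigma e^{\mathcal E(w,\sigma)}\ge nh_2(q)+(1-2q)^2\mathcal E^* .$$
Since $\mathcal E^*\le\mathcal K$, we get $-\log\pi_w^*\ge nh_2(q)-4q\mathcal K$. Take expectations for $A_*$ and use Lemma 3:
$$M\kappa_M=D\big(|A_*|^2\,\big\|\,|G|^2\big)-\mathbb E\log\pi^*_w\ \ge\ nh_2(q)-2qC_0M .$$
As $h_2(q)/q\to\infty$ when $q\to0$, a small fixed $q$ gives $\liminf\kappa_M>0$.

The upper bound on $\kappa_M$ follows from (4) with $A=G$ and the next proposition.

## 5. Gaussian inputs

**Proposition 7.** We have
$$0.83\text{ bit}<\liminf\frac{\mathsf H(G)}M\le\limsup\frac{\mathsf H(G)}M<0.98\text{ bit}.$$
Moreover, $\liminf\big(\mathsf H(G)/M-\kappa_M\big)>0$.

This implies Theorem 2. With a Gaussian input, $Y/\sqrt{1+P}$ has the law of $G$, so Lemma 1 gives
$$M(C_c-R_G)=\mathsf H(G)-\mathsf H(Y|X)+O(\log M).$$
Part (a) follows since $\mathsf H(Y|X)\ge0$. Part (b) follows from Lemma 6 and the limit in Theorem 1.

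To prove the proposition, define for the zeros of $G$
$$k_{ij}=-K_{ij}\sigma_i\sigma_j,\qquad\ell_i=\sum_{j\ne i}k_{ij},\qquad V_i=\sum_{j\ne i}K_{ij}^2 .$$

### 5.1 The view from one zero

By symmetry, consider a zero $w$ inside the disk. Let $\mathbb E^0$ denote expectation conditional on $G(w)=0$, and write $G=(z-w)F$. Then $F$ is Gaussian with density proportional to $e^{-\|(z-w)F\|^2}$. This law is invariant under $F\mapsto F^*=z^{n-1}\overline{F(1/\bar z)}$.

Let $\xi_1,\xi_2$ be $F(w)$ and $\overline{F^*(w)}$, divided by their common standard deviation. They are jointly circular Gaussian. Put
$$c=|\mathbb E^0\xi_1\bar\xi_2|,\qquad d=1-c^2,\qquad\beta=(1-|w|^2)^3\,\mathbb E^0|F(w)|^2 .$$
By the Kac–Rice formula [7], the expectation of a sum over zeros is the integral of $\mathbb E_w[\,\cdot\,]=\mathbb E^0[|\xi_1|^2\,\cdot\,]$ against the mean counting measure of the zeros.

**Lemma 8.** $\mathbb E_w\ell=d/2$, $\ \mathbb E_w\ell^2\le\pi^2d/12$, and $\mathbb E_wV\le2/\beta$.

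*Proof.* Factoring $F$ shows that $\ell=\log|\xi_1/\xi_2|$. The standard bivariate Rayleigh moment formula is
$$\mathbb E^0|\xi_1|^{2a}|\xi_2|^{2b}=\Gamma(1+a)\Gamma(1+b)\,{}_2F_1(-a,-b;1;c^2).$$
Taking $a=1+s$ and $b=-s$ gives
$$\mathbb E_we^{2s\ell}=1+ds+\Big(\frac{\pi^2}6-2c^2+\sum_{k\ge2}\frac{c^{2k}}{k^2(k-1)}\Big)s^2+O(s^3).$$
The coefficient of $s^2$ is convex in $c^2$. It equals $\pi^2/6$ at $c=0$ and vanishes at $c=1$, so it is at most $\pi^2d/6$. This proves the first two claims.

For the third, note that the map
$$f\mapsto \tilde f(u)=\frac{\sqrt{1-|w|^2}}{1+\bar wu}\,f\Big(\frac{u+w}{1+\bar wu}\Big)$$
is unitary on the Hardy space $H^2$. So each Taylor coefficient of $\tilde G$ has variance at most 1, and conditioning on $G(w)=0$ can only reduce it. The conditioned linear coefficient is $\sqrt\beta\,\xi_1$, so $\beta\le1$.

Put $v(u)=\tilde G(u)/(u\sqrt\beta)$, so that $v(0)=\xi_1$. In the rest of this proof, norms and inner products are those of $L^2(\mathbb E^0)$, and $\operatorname{av}_r$ is the mean over $|u|=r$. Then
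$$\operatorname{av}_r\|v\|^2-1=\operatorname{av}_r\|v-\xi_1\|^2\le\tau:=\frac{r^2}{\beta(1-r^2)}.\tag{13}$$

The zeros of $v$ in the disk have moduli $\rho_{ij}$, where $j$ ranges over the other zeros of $G$ inside the disk. By Jensen's formula, these zeros contribute
$$\int_0^1\big(\operatorname{av}_r\log|v|^2-\log|v(0)|^2\big)\frac{dr}r$$
to $V$. The outside zeros contribute the same functional of $F^*$. By the invariance $F\mapsto F^*$, their mean contribution is obtained by replacing the weight $|\xi_1|^2$ with $|\xi_2|^2$.

For jointly circular Gaussian $\xi,v$ with $\|\xi\|=1$, regression of $\xi$ on $v$ gives
$$\mathbb E^0\big[|\xi|^2\log|v|^2\big]=\log\|v\|^2-\gamma_{\rm Euler}+\frac{|\langle v,\xi\rangle|^2}{\|v\|^2}.$$
Hence
$$\mathbb E_wV=\int_0^1\operatorname{av}_r\big(2\log\|v\|^2+\Psi\big)\frac{dr}r,\qquad\Psi=\frac{|\langle v,\xi_1\rangle|^2+|\langle v,\xi_2\rangle|^2}{\|v\|^2}-1-c^2.\tag{14}$$

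The quotient in $\Psi$ is at most $1+c$, so $\Psi\le c-c^2\le1/4$. We need a second bound for small $r$. After a phase rotation, write $\xi_2=c\xi_1+\sqrt d\,\xi_3$, with $\xi_3$ a unit vector orthogonal to $\xi_1$. Put $a=\langle v,\xi_1\rangle$ and $b=\langle v,\xi_3\rangle$. Expanding gives
$$\Psi\le2c\sqrt d\,\frac{\operatorname{Re}(\bar ab)}{\|v\|^2}.$$
Moreover,
$$\Big|\frac{\bar ab}{\|v\|^2}-b\Big|\le|b|\,\Big\|\frac v{\|v\|^2}-\xi_1\Big\|=\frac{|b|}{\|v\|}\|v-\xi_1\|\le\|v-\xi_1\|^2 .$$
The last step uses $|b|/\|v\|\le\operatorname{dist}(\xi_1,\mathbb Cv)\le\|v-\xi_1\|$. The function $b(u)$ is holomorphic and vanishes at 0, so $\operatorname{av}_rb=0$. Since $2c\sqrt d\le1$, we get $\operatorname{av}_r\Psi\le\tau$.

Substitute $y=r^2$ in (14). Using (13), concavity, and $\beta\le1$,
$$\mathbb E_wV\le\int_0^1\Big(\log(1+\tau)+\tfrac12\min(\tau,\tfrac14)\Big)\frac{dy}y\le\frac1\beta\Big(\frac{\pi^2}6+\frac12\log\frac54+\frac18\log5\Big)<\frac2\beta .\qquad∎$$

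### 5.2 Entropy bounds

**Upper bound.** Reveal the signs in an independent uniformly random order $\prec$. Predict $\sigma_i$ by assigning it probability $e^{\theta_i}/(2\cosh\theta_i)$, where $\theta_i=\mu(w_i)\sum_{j\prec i}k_{ij}$ and $\mu$ is a function to be chosen. The chain rule and $\log\cosh\theta\le\theta^2/2$ give
$$\mathsf H(G)\le n\log2-\mathbb E\sum_i\big(\theta_i-\theta_i^2/2\big).$$
Averaged over the order, $\sum_{j\prec i}k_{ij}$ has mean $\ell_i/2$ and second moment $\ell_i^2/3+V_i/6$. Apply Lemma 8 and optimize $\mu$ pointwise:
$$\mathsf H(G)\le n\log2-\mathbb E\sum_i\Phi(w_i),\qquad\Phi=\frac{9d^2}{8(\pi^2d+12/\beta)}.\tag{15}$$

**Lower bound.** By Lemma 2, given the intensity and all other signs, $\sigma_i$ has probability $e^{\ell_i}/(2\cosh\ell_i)$. In particular, $\mathbb E\ell_i=\mathbb E[\ell_i\tanh\ell_i]$. Conditioning reduces entropy, and $\log\cosh\ell\ge\frac12\ell\tanh\ell$. Therefore
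$$\mathsf H(G)\ge\mathbb E\sum_i\big(\log(2\cosh\ell_i)-\ell_i\big)\ge n\log2-\tfrac14\mathbb E\sum_id(w_i).\tag{16}$$

### 5.3 Evaluation

Let $|w|=r=e^{-x/M}$ and $m_j=\sum_{k=0}^nk^jr^{2k}$. By rotation take $w=r$. Then $F(r)=G'(r)$ and $\overline{F^*(r)}=r^nG(1/r)/(1-r^2)$. Gaussian conditioning gives
$$\beta=\frac{(1-r^2)^3}{r^2}\Big(m_2-\frac{m_1^2}{m_0}\Big),\qquad c=\frac{Mr^{M}\,(n/2-m_1/m_0)}{(1-r^2)(m_2-m_1^2/m_0)} .$$
As $M\to\infty$, these converge locally uniformly in $x>0$ to
$$\beta(x)=(1-e^{-2x})\Big(1-\frac{x^2}{\sinh^2x}\Big),\qquad c(x)=\frac{x(x\cosh x-\sinh x)}{\sinh^2x-x^2}.$$

The mean number of zeros of $G$ in $|z|<r$ is $m_1/m_0$ [7]. So the mean fraction of folded zeros with $-M\log|w_i|>x$ tends to
$$T(x)=\frac1x-\frac2{e^{2x}-1},$$
which is the radial law of [8]. It decreases from 1 to 0.

The function $\beta(x)$ is increasing. The function $c(x)$ is a quotient of power series with positive coefficients. The ratios of their $x^{2k}$ coefficients are $8k(k-1)/4^k$ for $k\ge2$. These ratios decrease, so $c(x)$ decreases. Thus $d(x)$ and $\Phi(x)$ are increasing, and step functions give rigorous bounds on their integrals. To five decimals:

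| $x$ | $T$ | $d$ | $\beta$ | $\Phi$ |
|---|---|---|---|---|
| 1 | .68696 | .06817 | .23859 | .00010 |
| 2 | .46269 | .27489 | .68317 | .00419 |
| 2.5 | .38643 | .41580 | .82367 | .01042 |
| 3 | .32836 | .56065 | .90806 | .01886 |
| 4 | .24933 | .79770 | .97819 | .03554 |
| 5 | .19991 | .92667 | .99541 | .04557 |
| 7 | .14286 | .99413 | .99984 | .05097 |

Call these points $x_1,\dots,x_7$. Add $x_0=0$, where $T=1$ and $d=\Phi=0$, and $x_8=\infty$, where $d=1$. Then
$$\int\Phi\,|dT|\ge\sum_{k=1}^7T(x_k)\big(\Phi(x_k)-\Phi(x_{k-1})\big)>0.0140>0.02\log2,$$
$$\int d(x)\,|dT|\le\sum_{k=0}^7T(x_k)\big(d(x_{k+1})-d(x_k)\big)<0.46<4\times0.17\log2 .$$
With (15) and (16), these give the numerical bounds of Proposition 7.

### 5.4 Strict gain from shaping

By Jensen's inequality and Lemma 2, with expectations taken for $G$,
$$M\kappa_M\le-\mathbb E\log\pi_w^*=\mathsf H(G)-\mathbb E\big[\mathcal E^*(w)-\mathcal E(w,\sigma)\big].$$
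Flipping a set $J$ of signs changes $\mathcal E$ by
$$-2\sum_{i\in J}\ell_i+4\sum_{i<j,\ i,j\in J}k_{ij}.$$
Put each $i$ with $\ell_i<0$ into $J$ independently with probability $q$. With $\ell^-=\max(-\ell,0)$, this shows
$$\mathcal E^*-\mathcal E\ge2q\sum_i\ell_i^--4q^2\mathcal K .$$

The mean $\mathbb E_w\ell^-$ depends only on $c$, and it is continuous and positive for $c<1$. The zeros with $1\le x\le2$ therefore give $\mathbb E\sum\ell_i^-\ge c_1M$ for large $M$, with $c_1>0$ absolute. By Lemma 3, $\mathbb E\mathcal K\le C_0M/2$. A small fixed $q$ now yields $\liminf(\mathsf H(G)/M-\kappa_M)>0$.

This completes the proofs of Proposition 7 and of Theorems 1 and 2. ∎
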